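# Pseudo-gap and Temperature Dependence of Transport in Liquid and Amorphous Metals with a Sharp Structure Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the muffin-tin effective medium approximation analytically when the ions scatter weakly and the first peak of the structure factor is narrow, for any ratio of the mean free path to the range of the ionic order. For an infinitely sharp peak the pseudo-gap is obtained in closed form, and the resistivity, with all ladder vertex corrections, by one quadrature. For every peak width the magnitude of the density of states cancels from the resistivity, which stays between two explicit bounds. We prove that broadening of the peak gives a negative temperature coefficient above a threshold resistivity. On both flanks of the pseudo-gap, $d\rho/dT$ is proportional to $N(E_F)/N_0-1$, with a coefficient independent of the ionic potential. The thermopower obeys an exact sum rule.

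## I. Introduction

The ions of a liquid or glassy metal are ordered over a few interatomic distances. This order produces a peak of the structure factor at a wave number $k_p$, and it affects the electrons most when $2k_F$ is near $k_p$. The density of states then has a minimum, and the resistivity often falls on heating. Mooij [1] observed that a negative temperature coefficient goes together with a large resistivity. How are these facts related?

Ziman's formula [2] gives a negative coefficient near $2k_F=k_p$, but it contains no pseudo-gap. It also treats the Fermi surface as sharp on the scale of the half-width $\Delta$ of the peak. For a mean free path $\ell$ this requires $\Delta\ell\gg1$, which is far more restrictive than $k_F\ell\gg1$. Edwards [3] and Ballentine [4] went further with Green's functions. Edwards and Faber [3,5] argued that the density of states cancels from the conductivity, whereas Mott [6] proposed that it enters squared. Ferraz and March [7] blurred the Fermi surface in Ziman's formula by hand. The self-consistent equations themselves have been solved numerically [4,8].

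The closest work is that of Werner and Frésard [9], who used the effective medium approximation (EMA) [10,11]. They solved it numerically for one potential and for packing fractions from 0.38 to 0.42, and noted that it loses analyticity above 0.44. They found a pseudo-gap, a negative temperature coefficient above a threshold resistivity, and a thermopower changing sign at the resistivity maximum. They attributed all this to the pseudo-gap. Other explanations of Mooij's rule rest on weak localization [12] or on local lattice deformations [13], and do not use short ranged order. Exactly solvable pseudo-gap models exist in one dimension [14], and there is a diagrammatic theory for light in two dimensions [15].

Here we study the three-dimensional EMA for $k_F\ell\gg1$ and $\Delta\ll k_p$, with $\Delta\ell$ arbitrary. In this regime the threshold rule of Ref. [9] can be proved for every value of the coupling, and its connection with the pseudo-gap becomes a formula. The large resistivity itself turns out not to be caused by the pseudo-gap. To our knowledge the exact solution, the bounds and this formula are new.

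## II. Summary of the formulation

We take s-wave scatterers of density $n$, on-shell t-matrix $t$ and structure factor $S=1+h$. We set $\hbar=2m=1$, $B_k=1/(E-k^2)$ and $\int_q=\int d^3q/(2\pi)^3$. The EMA equations [9] are

$$
Q_k=\frac{nt_d}{1-nt_d\tilde G_k},\quad
\tilde G_k=B_k+\frac1n\int_q h(|\mathbf k-\mathbf q|)(B_q+\tilde G_q^2Q_q),\quad
\frac1{t_d}=\frac1t-\int_q\tilde G_qQ_qB_q .\tag{1}
$$

The Green's function is $G=B+B^2Q$, up to off-shell form factors which tend to one at its pole for weak scattering. With $M=\tilde G-B$ and $\Sigma=nt_d/(1-nt_dM)$, one has identically $G=1/(E-k^2-\Sigma)$ and

$$
nM_k=\int_qh\,\big[(1+M_q\Sigma_q)^2G_q+M_q^2\Sigma_q\big],\qquad
\frac1{t_d}=\frac1t-\int_q\big[G_q-B_q+M_q\Sigma_qG_q\big].\tag{2}
$$

The structure factor is a smooth background plus a Lorentzian peak of weight $c_p$:

$$
S(q)=S_b(q)+c_p\Theta'(q-k_p),\qquad \Theta(u)=\frac12+\frac1\pi\arctan\frac u\Delta .\tag{3}
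$$

For $\Delta=0$, $\Theta$ is the step function.

We let $t\to0$, keeping $\Delta$ and $x=k-k_p/2$ of order $t^2$, like $1/\ell$. Then $\Sigma=O(t)$ and $M=O(\ln t)$. The imaginary part of $t$ cancels that of $\int_q B_q$, and Eq. (2) gives

$$
\Sigma_k=\text{real constant}+nt^2\int_qS(|\mathbf k-\mathbf q|)G_q+O(t^3\ln^2t).\tag{4}
$$

For $q=k_p/2+y$, the angular integral covers momentum transfers up to $k_p+x+y$. It therefore contains the fraction $\Theta(x+y)$ of the peak. We divide energies by the velocity $v=k_p$, absorb constants in the energy $\varepsilon$, and write $A=1/G$. This gives

$$
A(x)=\varepsilon-x-\lim_{L\to\infty}\Big[\int_{-L}^Lw(x+y)G(y)\,dy+g\ln L\Big],\qquad w=s+g\Theta .\tag{5}
$$

Wave numbers are measured in a fixed unit of order $t^2$.

The transport equations, Eqs. (9)–(11) of Ref. [9], reduce in the same way. Their vertex parts $X_2$ and $X_3$ carry a factor that vanishes on shell. The terms with two retarded Green's functions combine into $dG/dk$ and stay bounded, while the conductivity grows as $t^{-2}$. In the equation for $X_1$ one has $|Q/nt_d|^2\to n^2t^2|G|^2$ and $|BQ/nt_d|^2\to|G|^2$. Hence $\Gamma=1+n^2t^2X_1/k$ obeys the ladder equation

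$$
\Gamma(x)=1+\int[s_1-g\Theta(x+y)]\,|G(y)|^2\Gamma(y)\,dy .\tag{6}
$$

The peak enters with a minus sign because it scatters backwards. The density of states relative to free electrons, and the resistivity, are

$$
\nu=\frac{N(E)}{N_0}=-\frac1\pi\,\mathrm{Im}\!\int G\,dx,\qquad
\rho=\frac{6\pi^3\hbar}{e^2k_F^2}R,\qquad \frac1R=\int|G|^2\Gamma\,dx .\tag{7}
$$

The couplings are

$$
g=\frac{nt^2c_p}{4\pi^2k_p},\qquad
\{s,s_1\}=\frac{nt^2}{4\pi^2k_p^2}\int_0^{k_p}qS_b(q)\,\{1,\;1-2q^2/k_p^2\}\,dq ,\tag{8}
$$

so that $g>0$ and $|s_1|<s$.

The electron density is measured by $x_F=k_F-k_p/2$, with $\partial x_F/\partial\varepsilon=\nu$. The constant of integration is smooth in $s$ and $g$. The width of the peak does not affect the count of states far below it, so $\partial_\Delta x_F\to0$ as $\varepsilon\to-\infty$.

In these units Ziman's formula reads $R_{\rm Ziman}=s-s_1+2g\Theta(2x_F)$. Its two plateaus, and the corresponding one-particle mean free paths, are

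$$
R_-=s-s_1,\quad R_+=s-s_1+2g,\qquad 1/\ell_-=2\pi s,\quad 1/\ell_+=2\pi(s+g).\tag{9}
$$

The passage from Eq. (1) to Eqs. (5)–(7) is an expansion by power counting. Everything deduced below from Eqs. (5)–(7) is proved.

## III. Results

Temperature enters through the structure. Ref. [9] fits the height of the peak by $1/(c_1T+c_2)$. At fixed weight this means $\Delta\propto c_1T+c_2$. We therefore take $\dot\Delta=d\Delta/dT>0$ at fixed $s,s_1,g$, and treat changes of the weights afterwards. The electrons are degenerate, $k_BT\ll\hbar v/\ell$, and temperature derivatives are taken at fixed electron density.

### A. Electronic structure

For every real $\varepsilon$ and every $\Delta\ge0$, Eq. (5) has exactly one solution with $a=\mathrm{Im}A>0$, and it is analytic in $\varepsilon$ (Appendix, part 1). Moreover $\nu$ has a positive lower bound depending only on $s$ and $g$. Thus the spectral function is always positive, and the pseudo-gap never becomes a gap.

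Let $p(x)=-\mathrm{Im}\,G(x)/\pi\nu$ be the normalized spectral function. Let $X,Y$ be independent with density $p$, and denote averages by $\langle\cdot\rangle$. The imaginary part of Eq. (5) is

$$
a(x)=\pi\nu\,[s+g\,m(x)],\qquad m(x)=\langle\Theta(x+Y)\rangle .\tag{10}
$$

Next differentiate Eq. (5), multiply by $G$ and integrate. Since $\arg A$ goes from $0$ to $\pi$, the left side gives $i\pi$, and

$$
I\equiv\int G\,dx=-i\pi-g\mathcal T,\qquad \mathcal T=\iint\Theta'(x+y)G(x)G(y)\,dx\,dy .\tag{11}
$$

Let $x_0$ be a zero of $\mathrm{Re}A$, and put $D=2+\Delta+|x_0|$. One has $x_0=\varepsilon+O(\ln D)$. For $\Delta$ bounded away from zero, part 2 of the Appendix gives

$$
\nu-1=-\frac{4gx_0}{4x_0^2+\Delta^2}+O\Big(\frac{\ln^3D}{D^2}\Big).\tag{12}
$$

There is thus an excess of states on the lower flank, $x_0\to-\infty$, and a deficit on the upper flank, $x_0\to+\infty$.

We now solve the case $\Delta=0$ exactly. By rescaling $x$ and shifting $\varepsilon$ we may set $g=1$. With $A_r(x)=A(-x)$, Eq. (5) gives

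$$
A'=-1-1/A_r,\qquad A_r'=1+1/A .
$$

This system is of Lotka–Volterra type and has the first integral

$$
\Phi(A)+\Phi(A_r)=\xi,\qquad \Phi(A)=A+\ln A-i\pi .\tag{13}
$$

For $x\to+\infty$, Eq. (5) yields $A=\varepsilon-x-(s+1)I-\ln x+o(1)$ and $A_r=\varepsilon+x-sI-\ln x+o(1)$. Therefore

$$
\xi=2\varepsilon-(2s+1)I-i\pi,\qquad \mathrm{Im}\,\xi>-\pi .\tag{14}
$$

The function $\Phi$ maps the upper half-plane conformally onto $\Omega=\{\mathrm{Im}\,z>-\pi\}\setminus(-\infty,-1]$. Put $F(z)=1/[1+\Phi^{-1}(z)]$. The substitution $z=\Phi(A(x))$ has $dz/dx=-(1+A)(1+A_r)/AA_r$, so

$$
\mathcal T=\int\frac{dx}{AA_r}=\int_{\mathcal C}F(z)F(\xi-z)\,dz .\tag{15}
$$

The path $\mathcal C$ lies in $\Omega\cap(\xi-\Omega)$, a strip with one slit entering from each side. It starts at the far left above the first slit and ends at the far right below the second. Such a path exists, and is unique up to deformation, unless the slits meet, which happens for $\xi\in(-\infty,-2]$. The integrand decays as $z^{-2}$. Hence $\mathcal T$ depends only on $\xi$, and is analytic in $\{\mathrm{Im}\,\xi>-\pi\}\setminus(-\infty,-2]$.

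For $\mathrm{Im}\,z>0$ one has $\mathrm{Im}F<0$, and $zF\to1$ as $z\to i\infty$. So $F$ is the Cauchy transform of a probability measure. On the real axis, for $z>-1$,

$$
\Phi^{-1}(z)=-\theta\cot\theta+i\theta,\qquad z=\lambda(\theta)\equiv\ln\frac{\theta}{\sin\theta}-\theta\cot\theta,\qquad 0<\theta<\pi .
$$

Since $F=d\ln\Phi^{-1}/dz$, we get $-\mathrm{Im}F=d\theta/dz$. The measure is therefore the law of $\lambda(\theta)$ with $\theta$ uniform. This parametrization is known from the theory of the Lambert function [16] and of triangular random matrices [17].

For $\mathrm{Im}\,\xi>0$ take $\mathcal C$ horizontal and evaluate Eq. (15) by residues. The result is $\mathcal T=-2\pi i\mathcal F(\xi)$, where

$$
\mathcal F(\xi)=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\frac{d\theta\,d\theta'}{\xi-\lambda(\theta)-\lambda(\theta')} .\tag{16}
$$

For $\mathrm{Im}\,\xi\le0$, $\mathcal F$ is continued through $(-2,\infty)$. Equations (11) and (14) now give the whole pseudo-gap:

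$$
\boxed{\;\nu=1-2\,\mathrm{Re}\,\mathcal F(\xi),\qquad \xi+2\pi i(2s+1)\mathcal F(\xi)=2\varepsilon+2\pi is\;}\tag{17}
$$

The root is the one followed continuously from $\xi\simeq2\varepsilon+2\pi is$ at $\varepsilon\to-\infty$. For $s\gg1$, putting $\mathcal F\simeq1/\xi$ gives back the perturbative form $\nu\simeq1-\varepsilon/(\varepsilon^2+\pi^2s^2)$. The Green's function follows by integrating $dx=-dA/(1+1/A_r)$ along the curve (13), starting from $A(0)=\Phi^{-1}(\xi/2)$.

### B. Electrical resistivity

We return to general $g$ and $\Delta$, and write $\Gamma=(s+gm)f$. By Eq. (10), $|G|^2\Gamma=pf$. Equation (6) becomes

$$
[s+gm(x)]f(x)+g\langle\Theta(x+Y)f(Y)\rangle-s_1\langle f\rangle=1,\qquad 1/R=\langle f\rangle .\tag{18}
$$

The operator on the left is symmetric with weight $p$. Its quadratic form is

$$
\mathcal Q[f]=s\langle f^2\rangle-s_1\langle f\rangle^2+\frac g2\big\langle\Theta(X+Y)[f(X)+f(Y)]^2\big\rangle\ \ge\ (s-|s_1|)\langle f^2\rangle .
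$$

The solution is therefore unique. As in the variational principle of Boltzmann theory [18],

$$
R=\min\{\mathcal Q[f]:\langle f\rangle=1\}.\tag{19}
$$

The factor $\nu$ has disappeared, and only the shape of the spectral function remains. The cancellation argued for in Refs. [3,5] is thus exact here, to all orders in $g$.

When $\langle f\rangle=1$, $\mathcal Q-R_-$ is the sum of $s$ times the variance of $f$ and the last term of $\mathcal Q$. These two non-negative terms cannot vanish together. Taking $f=1$ for an upper bound, we find

$$
\boxed{\;R_-<R\le R_-+2g\langle\Theta(X+Y)\rangle<R_+\;}\tag{20}
$$

The middle expression is Ziman's formula averaged over the exact spectral function. Whatever its depth, the pseudo-gap cannot raise the resistivity above the Ziman plateau.

For $\Delta=0$ the minimum can be found explicitly. By Eq. (19), $s_1$ only shifts $R$, so set $s_1=0$. Put $\Gamma=a\varphi$, $a_r(x)=a(-x)$, $\varphi_r(x)=\varphi(-x)$ and $a_\pm=a(\pm\infty)$. Differentiating Eqs. (6) and (10) gives

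$$
a\varphi'=-a'(\varphi+\varphi_r).
$$

Combining this with its mirror image shows that $\varphi+\varphi_r=c/(aa_r)$ for a constant $c$. Then $\varphi'=-ca'/(a^2a_r)$. The boundary values $\Gamma(-\infty)=1$ and $\Gamma(+\infty)=1-g/R$ fix $c$ and $R$. Using $a_+/a_-=(s+g)/s$ and restoring $s_1$,

$$
R=\frac{gs(1+J)}{(2s+g)J-g}-s_1,\qquad J=a_+a_-\int\frac{a'(x)\,dx}{a(x)^2a(-x)} .\tag{21}
$$

For fixed $\Delta>0$, the bounds (20) are approached on the two flanks (Appendix, part 4):

$$
R=R_\pm-\frac{g\,(\Delta+1/\ell_\pm)}{\pi x_0}\,[1+o(1)],\qquad x_0\to\pm\infty .\tag{22}
$$

This is Ziman's result with $\Delta$ replaced by $\Delta+1/\ell_\pm$. It justifies, on the flanks, a blurring of the kind assumed in Ref. [7]. The length that enters is the one-particle mean free path, not the transport one.

We turn to the temperature dependence. Parts 2 and 3 of the Appendix show that, uniformly for $\Delta$ bounded away from zero,

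$$
R=R_-+2g\Theta(2x_0)+O\Big(\frac{\ln D}{D}\Big),\qquad
\frac{\partial R}{\partial\Delta}\Big|_{x_F}=-\frac{4gx_0}{\pi(4x_0^2+\Delta^2)}+O\Big(\frac{\ln^2D}{D^2}\Big).\tag{23}
$$

The derivative includes the changes of the spectral function, of the vertex corrections and of the Fermi energy. Comparison with Eq. (12) gives $\pi\,\partial_\Delta R=\nu-1+O(\ln^3D/D^2)$. In physical units,

$$
\boxed{\;\frac{d\rho}{dT}\simeq\frac{6\pi^2\hbar}{e^2k_F^2}\,\frac{d\Delta}{dT}\Big(\frac{N(E_F)}{N_0}-1\Big)\;}\tag{24}
$$

The relative error vanishes when $|x_0|\gg\ln^3D$. This covers both flanks at any coupling, and all but a narrow central interval when $\Delta\ell\gg1$. The ionic potential has dropped out of the coefficient. Equation (24) is the quantitative form of the link between pseudo-gap and temperature coefficient found in Ref. [9].

Mooij's rule follows:

*For all $s,g,\Delta>0$ there are thresholds $R_-<R_1\le R_2<R_+$ such that $d\rho/dT<0$ whenever $R>R_2$, and $d\rho/dT>0$ whenever $R<R_1$.*

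Indeed, by Eq. (23) the derivative is negative for all $\varepsilon$ above some $\varepsilon_2$. On $(-\infty,\varepsilon_2]$ the function $R$ is continuous, tends to $R_-$ at $-\infty$, and is strictly below $R_+$ by Eq. (20). Its supremum $R_2$ on this interval is therefore below $R_+$. The argument for $R_1$ is the same.

Near the bounds, Eqs. (22) and (23) give a linear relation with an explicit slope:

$$
\frac{d\rho}{dT}=\frac{\dot\Delta}{\Delta+1/\ell_\pm}\,(\rho-\rho_\pm)\,[1+o(1)],\tag{25}
$$

where $\rho_\pm$ corresponds to $R_\pm$.

For large $\Delta$, Eq. (23) fixes the sign of the derivative as soon as $|x_0|>C\ln^2\Delta$. Both thresholds then lie within $O(\ln^2\Delta/\Delta)$ of Ziman's value

$$
R_c=\tfrac12(R_++R_-).
$$

This value has a meaning at every coupling. At any fixed density $R\to R_c$ as $\Delta\to\infty$ (Appendix, part 3). The total change of $R$ on heating is thus $R_c-R$, which is negative exactly when $R>R_c$.

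Heating may also change the weights, as a Debye–Waller factor does in a glass. At fixed density and $\Delta$ one then has $dR/dT\to dR_\pm/dT$ on the two flanks (Appendix, part 3). The upper threshold persists, by the same argument, whenever $dR_+/dT<0$. If $dR_+/dT>0$, the coefficient is positive at the top of the range.

### C. Thermopower

For degenerate electrons the Mott formula gives

$$
\mathcal S=\mathcal S_0\,\frac{\partial\ln R}{\partial\varepsilon},\qquad \mathcal S_0=\frac{\pi^2k_B^2T}{3|e|\hbar v}.
$$

Equations (20) and (22) imply that, at every energy,

$$
\int_{-\infty}^{\varepsilon}\mathcal S\,d\varepsilon'=\mathcal S_0\ln\frac R{R_-}>0,\qquad
\int_{\varepsilon}^{\infty}\mathcal S\,d\varepsilon'=\mathcal S_0\ln\frac{R_+}R>0 .\tag{26}
$$

The total area is $\mathcal S_0\ln(R_+/R_-)$, independent of the peak width and of the shape of the pseudo-gap. On the upper flank Eq. (25) ties the thermopower to the temperature coefficient $\alpha=\rho^{-1}d\rho/dT$:

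$$
\alpha=-\frac{\dot\Delta}{\Delta+1/\ell_+}\,\frac1{\mathcal S_0}\int_\varepsilon^\infty\mathcal S\,d\varepsilon'\;[1+o(1)].\tag{27}
$$

In Ref. [9] the minimum of the density of states, the maximum of the resistivity and the zero of the thermopower coincide. This is not a general property of the EMA. Here $\nu$ has its minimum at finite $\varepsilon$, while $R$ approaches its supremum only as $\varepsilon\to+\infty$. The resistivity maximum, and the change of sign of $\mathcal S$ that goes with it, lie outside the scaling window.

## IV. Summary

For weak ions and a narrow structure peak, the EMA reduces to equations that can be controlled at any value of $\Delta\ell$. For a sharp peak, the density of states is given by Eq. (17) and the resistivity by Eq. (21). For any width the resistivity obeys the bounds (20), and Mooij's threshold rule holds when heating broadens the peak. The pseudo-gap measures the temperature coefficient, through Eq. (24), but does not lift the resistivity above the Ziman plateau.

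These results concern the EMA at $k_F\ell\gg1$. They do not cover the strong single-ion scattering computed in Ref. [9], nor do they explain the empirical threshold of about $150\,\mu\Omega\,$cm. When $\Delta\ell$ is not large, we have not determined the sign of $d\rho/dT$ between the two thresholds.

## V. Appendix

Throughout, $y=x-x_0$. In part 1 the constants $c,C$ depend only on $s$ and on an upper bound for $g$. From part 2 on they depend on $s$, $g$ and a positive lower bound for $\Delta$.

### 1. Bounds, uniqueness and existence

Let $\mathcal X$ be the space of continuous functions with finite norm $\sup|u|/(1+|x|)^{1/2}$. A solution of Eq. (5) means $A+x\in\mathcal X$ and $\inf a>0$.

By Eq. (10), $\pi\nu s\le a\le\pi\nu(s+g)$. Since $\int a|G|^2=\pi\nu$,

$$
\frac1{s+g}\le\int|G|^2\le\frac1s .\tag{28}
$$

The function $|\Theta(x+\cdot)-\Theta(x_0+\cdot)|$ is at most 1 and has integral $|y|$. The Schwarz inequality then gives

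$$
|A(x)-A(x_0)+y|\le g(|y|/s)^{1/2}.
$$

Hence $|G|\le2/|y|$ for $|y|\ge4g^2/s$. Also $|G|\le1/\pi\nu s$, so the first inequality in Eq. (28) bounds $\nu$ from above. Further,

$$
|A|^2\le2y^2+2g^2|y|/s+\pi^2\nu^2(s+g)^2 .
$$

The integral of the reciprocal of the right side diverges as $\nu\to0$, so the second inequality in Eq. (28) bounds $\nu$ from below. These estimates give the first statement below. Using it in place of the Schwarz inequality gives the second:

$$
\frac c{1+|y|}\le|G|\le\frac C{1+|y|},\qquad |A(x)-A(x_0)+y|\le C\ln(2+|y|).\tag{29}
$$

Thus $G=-1/y+O(\ln|y|/y^2)$ at large $|y|$. Equation (5) at $x=x_0$ then gives $\varepsilon=x_0+O(\ln D)$.

For uniqueness we adapt an argument from the theory of quadratic vector equations [19]. The difference $u$ of two solutions satisfies

$$
u(x)=\int w(x+x')\,G\tilde G\,u\,dx' .
$$

It is continuous and has limits at $\pm\infty$. So $|u|/(a\tilde a)^{1/2}$ attains its maximum $\mu$ on the extended line. At that point the Schwarz inequality and Eq. (10) give

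$$
|u|\le\mu\int w\,|G\tilde G|(a\tilde a)^{1/2}\le\mu(a\tilde a)^{1/2},
$$

and equality must hold throughout. If $\mu>0$, then $G\tilde Gu$ has a constant phase, because $w\ge s>0$. By the equation, $u$ has the same phase, so $G\tilde G>0$. This is impossible, since both factors lie in the open lower half-plane. Hence $u=0$.

With $\tilde G=G$, the same argument shows that $1-\mathcal K$ is injective, where

$$
(\mathcal Ku)(x)=\int w(x+x')G(x')^2u(x')\,dx' .
$$

By Eq. (29), $\mathcal K$ maps the unit ball of $\mathcal X$ to a bounded equicontinuous family, so it is compact on $\mathcal X$. Hence $1-\mathcal K$ is invertible.

The implicit function theorem now continues any solution, analytically in $\varepsilon$ and smoothly in $s$, $g$ and $\Delta>0$. The condition $\inf a>0$ is preserved, because $\mathrm{Im}\,G$ changes little in $L^1$. The set of $g\ge0$ for which a solution exists is therefore open. It is closed by the bounds above and dominated convergence. It contains $g=0$, where $A=\varepsilon-x+i\pi s$. So a solution exists for all $g$.

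### 2. Estimates at large $D$

Define

$$
\eta(x)=\frac{\ln(2+\Delta+|x+x_0|)}{\Delta+|x+x_0|},\qquad \chi(x)=\eta(x)+\min(1,|y|/D).
$$

For large $D$ and $|y|\le D/4$, the quantity $\Delta+|x+x_0|$ lies between $D/2$ and $3D$. Splitting integrals at $|y|=D/4$ and using Eq. (29), we obtain $\chi\ge c\ln D/D$ and

$$
\langle\chi\rangle\le\frac{C\ln D}{D},\qquad
\langle\chi\eta\rangle\le\frac{C\ln^2D}{D^2},\qquad
\int\frac{\eta\,dx}{1+|y|}\le\frac{C\ln^2D}{D}.\tag{30}
$$

One has $|\Theta(u+z)-\Theta(u)|\le C\min\{1,|z|/(\Delta+|u|)\}$. So for bounded $\phi$,

$$
\langle\Theta(x+Y)\phi(Y)\rangle=\Theta(x+x_0)\langle\phi\rangle+O(\eta\|\phi\|_\infty)
=\Theta(2x_0)\langle\phi\rangle+O(\chi\|\phi\|_\infty).\tag{31}
$$

The same holds with $G^2$ in place of $p$, since $|G|^2\le Cp$.

Let $V$ denote either $\Theta'$ or $\partial_\Delta\Theta$. Then $|V(u)|\le C/(\Delta+|u|)$ and $|V'(u)|\le C/(\Delta+|u|)^2$. Consequently

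$$
\int|V(x+x')G(x')|\,dx'\le C\eta(x).\tag{32}
$$

*Density of states.* Put $G_0=1/[A(x_0)-y]$. By Eq. (32), $|A'+1|\le C\eta$. Thus $|G-G_0|\le C\ln D/[D(1+|y|)]$ for $|y|\le D/4$. Beyond this range, Eq. (29) gives $|G-G_0|\le C\ln|y|/y^2$. It follows that

$$
\int|G-G_0|\le\frac{C\ln^2D}{D},\qquad \int|G-G_0|\,\eta\le\frac{C\ln^3D}{D^2}.
$$

The second integral bounds the error made by replacing $G$ with $G_0$ in $\mathcal T$. With $G_0$, residues give $\mathcal T=-2\pi i/[2x_0+2ia(x_0)+i\Delta]$. Equation (11) then gives Eq. (12). Since $\int G_0^2=0$, we also have $\int G^2\to0$ as $D\to\infty$.

*Resistivity.* From here on set $s_1=0$, and write $\sigma=1/R$. From $\mathcal Q[f]=\langle f\rangle$ we get $\langle f^2\rangle\le s^{-2}$, so $f$ is bounded by Eq. (18). Equation (31) gives

$$
f(x)=\frac{1-g\sigma\,\Theta(x+x_0)}{s+g\Theta(x+x_0)}+O(\eta).\tag{33}
$$

Averaging this with Eq. (30), we find

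$$
\sigma=f_0+O(\ln D/D),\qquad f=f_0+O(\chi),\qquad f_0=\frac1{s+2g\Theta(2x_0)} .
$$

This proves the first part of Eq. (23).

### 3. Derivatives

For $\|u\|_\infty\le1$, Eq. (31) gives $\mathcal Ku=w(x+x_0)\int G^2u+O(\eta)$, which is a bounded constant plus $O(\chi)$. Since $\int G^2$ and $\langle\chi\rangle$ tend to zero, a second application gives $\mathcal K^2u=o(1)+O(\eta)$. A third gives $\mathcal K^3u=o(1)$. Hence $(1-\mathcal K)^{-1}$ is bounded in the supremum norm, uniformly for large $D$.

A variation of the parameters gives $\delta A=j+\mathcal K\delta A$. Here $j=\delta\varepsilon-\int\delta w\,G$, with the subtraction of Eq. (5). Since $\|\mathcal Kj\|_\infty\le C\langle|j|\rangle$,

$$
|\delta A|\le|j|+C\langle|j|\rangle,\qquad|\delta\nu|\le C\langle|j|\rangle,\qquad|\delta p|\le Cp\,(|j|+\langle|j|\rangle).
$$

Now $\sigma=\max_f(2\langle f\rangle-\mathcal Q[f])$, so the variation of $f$ does not contribute to $\delta\sigma$:

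$$
\delta\sigma=-\delta s\langle f^2\rangle-\tfrac12\big\langle\delta(g\Theta)(X+Y)[f(X)+f(Y)]^2\big\rangle+\int H\,\delta p\,dx ,\tag{34}
$$

$$
H(x)=2f(x)-sf(x)^2-g\big\langle\Theta(x+Y)[f(x)+f(Y)]^2\big\rangle .
$$

By part 2, $H$ is a constant plus $O(\chi)$, and $\int\delta p=0$. The last term of Eq. (34) is therefore $O(\langle\chi|j|\rangle+\langle\chi\rangle\langle|j|\rangle)$.

*Width and energy.* Take $\delta w=gV$. Then $j=O(\eta)$, so the last term is $O(\ln^2D/D^2)$.

In the second term, first let $X$ and $Y$ both lie within $D/8$ of $x_0$. The bound on $V'$ and $f=f_0+O(\chi)$ allow us to replace $V$ by $V(2x_0)$ and $f$ by $f_0$, with error $O(\ln D/D^2)$. The complementary region has probability $O(1/D)$. Its contribution is $O(\ln D/D^2)$, because $p\le C/y^2$ and $|V(u)|\le C/(\Delta+|u|)$. Hence

$$
\delta R=2gV(2x_0)+O(\ln^2D/D^2).\tag{35}
$$

The choice $V=\partial_\Delta\Theta$ gives the second part of Eq. (23) at fixed $\varepsilon$. Translating $x$ shows that raising $\varepsilon$ by $\delta$ is equivalent to replacing $w(u)$ by $w(u+2\delta)$. The choice $V=\Theta'$ therefore gives

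$$
\partial_\varepsilon R=4g\Theta'(2x_0)+O(\ln^2D/D^2)=O(1/D).\tag{36}
$$

*Fixed density.* The operator $\mathcal K$ is symmetric for the bilinear form $\int G^2uv$, and $\partial_\varepsilon A=(1-\mathcal K)^{-1}1$. With $j=-\int\partial_\Delta w\,G$, this gives

$$
\partial_\Delta I=-\int G^2(1-\mathcal K)^{-1}j=\int j\,\partial_\varepsilon G=-\tfrac12\,\partial_\varepsilon\iint\partial_\Delta w\;GG .
$$

Integrating from $\varepsilon=-\infty$ and using Eqs. (30) and (32),

$$
\partial_\Delta x_F\big|_\varepsilon=\frac1{2\pi}\,\mathrm{Im}\iint\partial_\Delta w\;GG=O(\ln^2D/D).\tag{37}
$$

Holding $x_F$ fixed adds $-\partial_\varepsilon R\,\partial_\Delta x_F/\nu=O(\ln^2D/D^2)$ to $\partial_\Delta R$. This completes the proof of Eq. (23).

Equation (37) also shows that $\varepsilon=O(\ln^3\Delta)$ as $\Delta\to\infty$ at fixed $x_F$. Then $x_0/\Delta\to0$, and $R\to R_c$.

*Weights.* Fix $\Delta$ and vary $s$ or $g$. Equations (5), (11), (28) and (29) give $j=O(\ln(D+|y|))$. The last term of Eq. (34) is then $O(\ln^2D/D)$, and

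$$
\delta R=\delta s+2\Theta(2x_0)\,\delta g+o(1).
$$

Also $\delta\nu=O(\ln D)$, so integration from $\varepsilon=0$ gives $\delta x_F=O(D\ln D)$. At fixed $\Delta$, Eq. (36) gives $\partial_\varepsilon R=O(\ln^2D/D^2)$. Holding the density fixed thus changes $\delta R$ by $o(1)$. Since $\partial R/\partial s_1=-1$, we obtain $dR/dT\to dR_\pm/dT$.

### 4. The flanks

Fix $\Delta$ and let $d=|x_0|\to\infty$. Put $\bar\Theta=1-\Theta$ on the upper flank and $\bar\Theta=\Theta$ on the lower one. The average of Eq. (18) is $s\sigma+2g\langle\Theta(X+Y)f(X)\rangle=1$. Equivalently,

$$
|R-R_\pm|=2gR\,\big\langle\bar\Theta(X+Y)f(X)\big\rangle .\tag{38}
$$

Near $x_0$ one has $f\to f_\infty=1/R_\pm$. Beyond the mirror point $-x_0$, at distances of order $d$ from it, Eqs. (10), (29), (31) and (33) give $p\simeq w_*/y^2$ and $f\to f_*$. The limiting values are

$$
(w_*,f_*)=\Big(s,\ \frac1s\Big)\ \text{(upper flank)},\qquad
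(w_*,f_*)=\Big(s+g,\ \frac{s-g}{s(s+g)}\Big)\ \text{(lower flank)}.
$$

Divide the average in Eq. (38) into three regions, and use dominated convergence with $p\le C/(1+|y|)^2$.

- If $X$ and $Y$ are both within $d/2$ of $x_0$, then $d\,\bar\Theta$ is bounded and tends to $\Delta/2\pi$. The contribution is $f_\infty\Delta/2\pi d$.
- If neither is, the contribution is $O(d^{-2})$.
- If exactly one is, $\bar\Theta$ tends to the indicator that the other lies beyond the mirror point. This has probability $w_*/2d$ to leading order. The two choices together contribute $(f_\infty+f_*)w_*/2d$.

On both flanks $(f_\infty+f_*)w_*=f_\infty/\pi\ell_\pm$. Therefore

$$
d\,\langle\bar\Theta f\rangle\to\frac{f_\infty(\Delta+1/\ell_\pm)}{2\pi},
$$

and Eq. (38) gives Eq. (22).
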